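\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OF}{{\mathcal O}_F}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title[Curves of large genus with everywhere good reduction]%
{Curves of arbitrarily large genus with everywhere good reduction over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
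D\k{a}browski and Sadek found infinitely many genus $2$ curves that have everywhere good reduction over real and over imaginary quadratic fields and whose Jacobians are absolutely simple. We prove that the same happens in infinitely many genera. For every $g$ in an explicit infinite sequence, there are infinitely many hyperelliptic curves of genus $g$ over $\Q$, with Jacobians of geometric endomorphism ring $\Z$, each of which acquires everywhere good reduction over a positive proportion of the real and of the imaginary quadratic fields. The construction also gives curves of genus $3$ over infinitely many real quadratic fields, and curves of any genus $g\ge2$ over infinitely many fields of degree $4g+2$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin}, every curve of positive genus over $\Q$ has a prime of bad reduction. The same is true over many other fields of small discriminant; see \cite{BK} for recent results under GRH. Over quadratic fields, however, elliptic curves with everywhere good reduction do exist. Those with rational $j$-invariant were described by Setzer \cite{Setzer}, and lower bounds for the number of quadratic fields that carry one are given in \cite{CT}.

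In genus two, individual examples over real quadratic fields were obtained from Hilbert modular forms in \cite{DK,Dembele}, and one over an imaginary quadratic field in \cite{BDPS}. Curves that have a twist with good reduction at each prime were studied in \cite{BB}. The first infinite family is due to D\k{a}browski and Sadek \cite[\S7]{DS}. Their curves are defined over $\Q$, acquire everywhere good reduction over a real and over an imaginary quadratic field, and infinitely many of them satisfy $\End(\Jac(C))=\Z$. Here and below, $\End$ denotes the ring of endomorphisms over $\Qbar$.

The introduction of \cite{DS} asks whether, for given $g,k\ge2$, some number field of degree $k$ carries a curve of genus $g$ with everywhere good reduction. If the degree is not prescribed, such curves exist by the theorems of Rumely and Moret-Bailly \cite{Rumely,MB}. Explicit hyperelliptic examples, over fields built from roots of unity and radicals, appear in \cite[\S6]{Liu}. For $k=2$, we are not aware of a published example with $g\ge3$ and absolutely simple Jacobian.

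In this article we answer the question for $k=2$ and infinitely many $g$. Define $g_j$, for $j\ge 1$, by
\begin{equation}\label{eq:gj}
2g_j+1=\frac{4^{3^j}-1}{3^{j+1}},\qquad\text{so that}\quad g_1=3,\quad g_2=4854,\quad\ldots
\end{equation}
For even $j$ we construct infinitely many hyperelliptic curves $C$ of genus $g_j$ over $\Q$ with $\End(\Jac(C))=\Z$, each of which has everywhere good reduction over a positive proportion of the real quadratic fields and a positive proportion of the imaginary ones (Theorem \ref{thm:main}). For odd $j$ we obtain curves of genus $g_j$ with everywhere good reduction and $\End(\Jac(C))=\Z$ over infinitely many real quadratic fields. For arbitrary $g\geq 2$ we obtain such curves over infinitely many fields of any degree divisible by $4g+2$ (Corollary \ref{cor:degree}). The case of arbitrary $g$ and $k=2$ is not settled here.

From \cite{DS} we take the plan of constructing a curve over $\Q$ whose bad reduction disappears after a quadratic base change, and the use of Zarhin's theorem. Igusa invariants and Mestre's algorithm are special to genus two. In their place we use an explicit family of polynomials $f_t$ of degree $2g+2$ which, whatever $g$ is, has a multiple root for at most two nonzero values of $t$. We choose $t$ so that it avoids these two values modulo every prime outside a fixed finite set. The zeros and poles of $t$ are essentially $(2g+1)$-st powers of ideals, as in Yamamoto's construction of ideal classes of given order \cite{Yamamoto}, and they can be removed by rescaling $x$. What remains is a congruence condition on $g$ at the primes dividing $2g+1$, which is satisfied by the sequence (\ref{eq:gj}).

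\section{Preliminaries on hyperelliptic curves}

Throughout the article $g\ge2$ is an integer, and
\[ n=g+1,\qquad m=2g+1. \]
If $F$ is a finite extension of $\Q_q$, we write $\OF$ for its ring of integers, $\mathfrak m$ for the maximal ideal, and $\nu$ for the valuation, extended to $\overline F$.

A curve over $F$ has {\em good reduction} if it is the generic fiber of a smooth proper curve over $\OF$. A curve over a number field has {\em everywhere good reduction} if this holds over every non-archimedean completion. A Weierstrass equation $y^2+Q(x)y=P(x)$ over $\OF$, with $\deg Q\le n$ and $\deg P\le 2n$, defines a proper flat model whose second chart is $y_1^2+x_1^nQ(1/x_1)y_1=x_1^{2n}P(1/x_1)$. The {\em twist by $\rho$} of the curve $y^2=f(x)$ is the curve $y^2=\rho f(x)$.

\begin{Proposition}\label{prop:good}
Let $\rho\in\OF^\times$ and let $f\in\OF[x]$ have degree $2n$. The curve $y^2=\rho f(x)$ has good reduction in each of the following cases.
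\begin{itemize}
\item[a)] The prime $q$ is odd, and the reduction of $f$ is separable of degree $2n$.
\item[b)] One has $q\nmid m$, $\rho\in1+4\OF$, and $f=1+4ux^m+4h(x)$ with $u\in\OF^\times$ and $h\in\mathfrak m[x]$.
\end{itemize}
\end{Proposition}
\begin{Proof}
Part a) is standard. In b), the substitution $y=2Y+1$ gives an integral equation with reduction $Y^2+Y=\rho ux^m+(\rho-1)/4$. At a singular point one would have $x=0$ and $2Y+1=0$, hence $\rho=(2Y+1)^2=0$ in the residue field, which is false. The second chart reduces to $Y_1^2+x_1^nY_1=\rho ux_1+(\rho-1)x_1^{2n}/4$, which is smooth along $x_1=0$.
\end{Proof}

We will control endomorphisms with the following result.

\begin{Theorem}[Zarhin, {\cite[Theorem 2.1]{Zarhin}}]\label{thm:Zarhin}
Let $f$ be an irreducible polynomial of degree $\ell\ge5$ over a number field, with Galois group $S_\ell$ or $A_\ell$. Then the curve $C:y^2=f(x)$ satisfies $\End(\Jac(C))=\Z$.
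\end{Theorem}

We use Hilbert's irreducibility theorem in the following form, see \cite[\S\S3.2--3.4]{Serre}. If $L$ is a number field and $\Omega/L(z)$ is a finite Galois extension, then specializing $z$ to a rational integer preserves the Galois group, except for a set of integers of density zero.

\section{A one-parameter family of hyperelliptic curves}\label{sec:family}

Fix an integer $s\ne0,1$ with $\gcd(s-1,m)=1$, and set $e=m(s-1)$. For $t\ne0$ we define
\[ f_t(x)=et^2x^m(gx+n)+2etx^n+nsx+g,\qquad C_t:\ y^2=f_t(x)/g. \]
Comparing coefficients, one finds that
\begin{equation}\label{eq:sym}
f_t(x)=et^2x^{2n}f_{t'}\Big(\frac1{sx}\Big)\qquad\text{whenever } tt'=s^n/e.
\end{equation}
In that case $C_t$ is the twist of $C_{t'}$ by $e$.

We set
\[ U(x)=(x+1)(sx+1),\qquad S(x)=mU(x)-(s-1)x, \]
and let $x_1,x_2$ be the roots of $S$. Since $S$ has leading coefficient $ms$, with $S(0)=m$ and $S(-1)=s-1$, we have
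\begin{equation}\label{eq:x1x2}
x_1x_2=\frac1s,\qquad (x_1+1)(x_2+1)=\frac{s-1}{ms}.
\end{equation}
We put
\[ t_i=\frac{-1}{mx_i^g(x_i+1)}\quad(i=1,2),\qquad \tau_0=t_1+t_2\in\Q. \]
It follows from (\ref{eq:x1x2}) that $t_1t_2=s^n/e$.

\begin{Proposition}\label{prop:roots}
Let $t$ lie in a field in which $2gnms(s-1)t\neq0$, and let $x$ be a multiple root of $f_t$. Then $S(x)=0$ and $t=-1/(mx^g(x+1))$.
\end{Proposition}
\begin{Proof}
We have $x\ne0$, because $f_t(0)=g$. Differentiation gives the identity
\begin{equation}\label{eq:der}
xf_t'(x)-nf_t(x)=gn\big(et^2x^m(x+1)-(sx+1)\big).
\end{equation}
So, with $T=tx^g$, a multiple root satisfies
\[ eT^2x(x+1)=sx+1,\qquad eT^2x(gx+n)+2eTx+nsx+g=0. \]
The first equation shows that $x+1$ and $sx+1$ are nonzero, as $s\ne1$. We multiply the second equation by $x+1$ and use the first. This gives $R=-2eTx(x+1)$, where
\[ R=(sx+1)(gx+n)+(x+1)(nsx+g)=mU(x)+(s-1)x. \]
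Squaring and using the first equation again, we get $R^2=4exU(x)$. Hence
\[ S(x)^2=R^2-4m(s-1)xU(x)=0. \]
It follows that $R=2(s-1)x$, and so $T=-1/(m(x+1))$.
\end{Proof}

Next we locate $t_1$ and $t_2$ at the primes dividing $m$.

\begin{Proposition}\label{prop:padic}
One has $t_1\ne t_2$. Moreover, for every prime $p\mid m$ and every $b\in\Z$,
\[ m^n(b-\tau_0)\equiv(s-1)^g\Big(1+\frac m2\Big)\pmod{m^2\Z_p}. \]
\end{Proposition}
\begin{Proof}
Since $S\equiv-(s-1)x \pmod p$, Hensel's lemma gives a root in $p\Z_p$, which we label $x_1$. It satisfies $x_1=mU(x_1)/(s-1)$, so $x_1\equiv m/(s-1)\pmod{m^2}$, and
\[ -m^nt_1=(s-1)^g(1+x_1)^{-n}(1+sx_1)^{-g}\equiv(s-1)^g\big(1-(n+gs)x_1\big)\pmod{m^2}. \]
As $n+gs\equiv-(s-1)/2\pmod m$, the last factor is congruent to $1+m/2$. In particular $\nu(t_1)=-n\nu(m)$. Therefore $t_2=s^n/(et_1)$ lies in $\Z_p$, and both assertions follow.
\end{Proof}

\begin{Proposition}\label{prop:galois}
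The Galois group $G$ of $f_t$ over $\Qbar(t)$ contains $A_{2n}$. Each $\Qbar$-isomorphism class of curves contains $C_t$ for only finitely many values of $t$.
\end{Proposition}
\begin{Proof}
As a quadratic polynomial in $t$, the polynomial $f_t$ has coprime coefficients in $\Qbar[x]$. Its discriminant $4ex^m\big(ex-(gx+n)(nsx+g)\big)$ vanishes to odd order at $x=0$. So $f_t$ is irreducible in $\Qbar[x,t]$, and $G$ is transitive. The Newton polygon of $f_t$ over $\Qbar((1/t))$ has vertices $(0,0)$, $(m,-2)$ and $(m+1,-2)$. Since $m$ is odd, the inertia group at $t=\infty$ is generated by an $m$-cycle. As $m=2n-1$, the group $G$ is doubly transitive.

By Proposition \ref{prop:roots}, the splitting field is unramified outside $0,\infty,t_1,t_2$. It is ramified at some $t_i$, since otherwise $G$ would be generated by the $m$-cycle. Because $t_1\ne t_2$, the only possible multiple root of $f_{t_i}$ is $x_i$. Suppose its multiplicity were at least $4$. By (\ref{eq:der}), $x_i$ would be a multiple zero of the logarithmic derivative of $x^m(x+1)/(sx+1)$. This derivative is $S(x)/(xU(x))$, and $x_1\ne x_2$, so that is impossible. Thus a generator of inertia at $t_i$ moves at most three roots, and it is a transposition or a $3$-cycle. A doubly transitive group containing such an element contains the alternating group.

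Suppose that $C_t$ lies in one isomorphism class for infinitely many $t$. The cross-ratio of four roots of $f_t$ is an algebraic function of $t$ that takes only finitely many values at these points. It is therefore constant, and fixed by $G$. But $2n\ge6$, so $A_{2n}$ has an element that fixes three of these roots and moves the fourth. This is a contradiction.
\end{Proof}

We now describe the values of $t$ that will be used. Set
\begin{equation}\label{eq:c}
\gamma=\frac{n(s-1)}{4gm},\qquad c=\frac{\gamma^g}m,\qquad\text{so that}\qquad\frac{ne}{4g}\,c^2=\gamma^m.
\end{equation}
Given $a\neq0$, we let $t$ and $t'$ be the roots of
\begin{equation}\label{eq:t}
T^2-\tau T+\frac{s^n}e=0,\qquad\text{where}\quad\tau=\tau_0+\frac ca.
\end{equation}
Since $t_1t_2=s^n/e$, this equation can also be written as
\begin{equation}\label{eq:unit}
(t-t_1)(t-t_2)=ct/a.
\end{equation}

\begin{Corollary}\label{cor:Hilbert}
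Let $L$ be a number field, let $\eta\in L^\times$, and take $a=\eta z^m$ in (\ref{eq:t}). For all integers $z$ outside a set of density zero, $[L(t):L]=2$, the polynomial $f_t$ is separable, and $\End(\Jac(C_t))=\Z$.
\end{Corollary}
\begin{Proof}
Regard $z$ as a variable. By (\ref{eq:unit}), $z^m$ is a rational function of $t$ with a simple zero. So $\Qbar(z,t)$ is cyclic of degree $m$ over $\Qbar(t)$, and of degree $2$ over $\Qbar(z)$. The Galois group of $f_t$ over $\Qbar(z,t)$ is then a normal subgroup of $G$ with cyclic quotient, so it contains $A_{2n}$. We apply Hilbert's theorem to the normal closure over $L(z)$ of the splitting field of $f_t$ over $L(z,t)$, and conclude by Theorem \ref{thm:Zarhin}.
\end{Proof}

\section{Reduction of the curves $C_t$}

We keep the notation of \S\ref{sec:family}, and begin with the primes dividing $m$.

\begin{Proposition}\label{prop:wild}
Let $p\mid m$, let $F/\Q_p$ be finite, and let $t\in F^\times$. Suppose that $\nu(et^2)=2n\nu(r)$ for some $r\in F$ with $0\le\nu(r)\le\nu(s)$. Then every twist of $C_t$ by a unit has good reduction over $F$.
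\end{Proposition}
\begin{Proof}
The elements $2$, $g$, $n$ and $\beta=et^2/r^{2n}$ are units, and
\[ f_t(X/r)=\beta X^m(gX+nr)+\frac{2et}{r^n}X^n+\frac{ns}rX+g. \]
The square of the middle coefficient is $4e\beta\in\mathfrak m$. So the polynomial is integral, and its reduction $\varphi$ has degree $2n$. Since $m=0$ in the residue field,
\[ \varphi'=\beta gX^m+ns/r,\qquad \varphi-X\varphi'=\beta nrX^m+g. \]
A common root of these two polynomials would force $g^2-n^2s=0$ in the residue field. But $n\equiv-g \pmod p$, so $g^2-n^2s\equiv g^2(1-s)$ is a unit. Thus $\varphi$ is separable, and Proposition \ref{prop:good} a) applies.
\end{Proof}

At the remaining primes, it is enough that $a$ be a sufficiently divisible $m$-th power, up to a unit.

\begin{Theorem}\label{thm:local}
There is an even integer $M\ge2$, prime to $m$ and depending only on $g$ and $s$, with the following property. Let $q\nmid m$, let $F/\Q_q$ be finite, and let $a\in F^\times$ satisfy $\nu(a)=m\nu(z)$ for some $z\in M\OF$. Let $t,t'$ be the roots of (\ref{eq:t}).
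\begin{itemize}
\item[a)] If $\nu(a)=0$, then $g$, $t$ and $t'$ are units, and every twist of $C_t$ by a unit has good reduction over $F(t)$.
\item[b)] If $\nu(a)>0$, then $t$ and $t'$ lie in $F$ and have different valuations. If $\nu(t)<\nu(t')$, then the twist of $C_t$ by any unit in $1+4\OF$ has good reduction over $F$.
\end{itemize}
\end{Theorem}
\begin{Proof}
Let $\Sigma$ be the set of primes $q\nmid m$ that divide $2gns(s-1)$. We set $\lambda=z^2/\gamma$ and consider the inequalities
\begin{equation}\label{eq:ineq}
\begin{gathered}
\nu(c/z^m)<\nu(\tau_0),\qquad 2\nu(c/z^m)<\nu(s^n/e),\\
\nu(\lambda)>\max\Big\{\nu\Big(\frac ng\Big),\ \nu\Big(\frac{gn}e\Big),\ \nu\Big(\frac{4g}{ns}\Big)\Big\}.
\end{gathered}
\end{equation}
Each is a lower bound for $\nu(z)/\nu(q)$ that does not depend on $F$. We take for $M$ a product of positive powers of the primes in $\Sigma$, so large that (\ref{eq:ineq}) holds whenever $q\in\Sigma$ and $z\in M\OF$.

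If $q\notin\Sigma$, then $\gamma$, $c$ and $e$ are units. The roots $x_i$ are integral, so (\ref{eq:x1x2}) shows that $x_i$ and $x_i+1$ are units. Hence $t_1,t_2$ are units and $\tau_0$ is integral. For these $q$, the inequalities (\ref{eq:ineq}) hold as soon as $\nu(z)>0$.

a) Here $M$ is a unit, so $q\notin\Sigma$. Equation (\ref{eq:t}) has integral coefficients and its constant term is a unit, so $t$ and $t'$ are units. By (\ref{eq:unit}), so are $t-t_1$ and $t-t_2$. Proposition \ref{prop:roots}, applied over the residue field, shows that the reduction of $f_t$ is separable. Its leading coefficient $get^2$ is nonzero. We conclude by Proposition \ref{prop:good} a).

b) Now (\ref{eq:ineq}) holds. Its first two inequalities show that the Newton polygon of (\ref{eq:t}) has two different slopes. So the roots lie in $F$, and the root $t$ of smaller valuation has $\nu(t)=\nu(\tau)=\nu(c/z^m)$. By (\ref{eq:c}), the element
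\[ u=\frac{ne}{4g}\,t^2\lambda^m=\Big(\frac{tz^m}c\Big)^2 \]
is a unit. We have $f_t(\lambda X)/g=1+4uX^m+4h(X)$, where
\[ h(X)=\frac{gu\lambda}nX^{m+1}+\frac{et\lambda^n}{2g}X^n+\frac{ns\lambda}{4g}X. \]
The square of the middle coefficient of $h$ is $eu\lambda/(gn)$. The last inequality in (\ref{eq:ineq}) therefore gives $h\in\mathfrak m[X]$, and Proposition \ref{prop:good} b) applies.
\end{Proof}

\section{A congruence condition on the genus}

Theorem \ref{thm:local} asks that $a$ generate the $m$-th power of an ideal. To apply Proposition \ref{prop:wild}, the term $c/a$ has to cancel the pole of $\tau_0$ at each $p\mid m$. In this section we find genera for which both requirements can be met.

Let $d\ge1$. We say that the pair $(g,d)$ {\em satisfies condition $(*)$} if
\[ \Big(\frac{3g+2}2\Big)^d=\Big(\frac{1+3m}4\Big)^d\quad\text{is an $m$-th power in $\Z_p^\times$ for every prime $p\mid m$.} \]
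For such a prime, which is odd, we have $1+m^2\Z_p\subset1+pm\Z_p=(1+p\Z_p)^m$. So whether a unit is an $m$-th power depends only on its class modulo $m^2$.

\begin{Proposition}\label{prop:power}
Let $b\in\Z$ and $a_b=c/(b-\tau_0)$, so that $a=a_b$ gives $\tau=b$ in (\ref{eq:t}). If $(g,d)$ satisfies condition $(*)$, then $a_b^d$ is an $m$-th power in $\Z_p^\times$ for every $p\mid m$.
\end{Proposition}
\begin{Proof}
By (\ref{eq:c}) and Proposition \ref{prop:padic}, $a_b$ is a unit and $a_b\equiv(n/4g)^g(1-m/2)\pmod{m^2}$. Also $4g/n=-4(1-m)/(1+m)\equiv-4(1-2m) \pmod{m^2}$. Therefore
\[ a_b^2\equiv\Big(\frac n{4g}\Big)^m\,\frac{4g}n\,(1-m)\equiv\Big(\frac{-n}{4g}\Big)^m\frac4{1+3m}\pmod{m^2}. \]
So $a_b^{2d}$ is an $m$-th power. Since $m$ is odd, so is $a_b^d$.
\end{Proof}

\begin{Proposition}\label{prop:gj}
For each $j\ge1$, the number $g_j$ in (\ref{eq:gj}) is an integer with $g_j\equiv j\pmod 2$, and $(g_j,1)$ satisfies condition $(*)$.
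\end{Proposition}
\begin{Proof}
Put $\ell=3^j$. The exact power of $3$ dividing $4^\ell-1$ is $3^{j+1}$, so $m=(4^\ell-1)/(3\ell)$ is an odd integer prime to $3$. From $3^{j+1}m\equiv-1\pmod4$ we get $m\equiv(-1)^j\pmod 4$, which gives the parity of $g_j$. Finally,
\[ (1+3m)^\ell\equiv1+3\ell m=4^\ell\pmod{m^2}. \]
Hence $((1+3m)/4)^\ell$ is an $m$-th power in $\Z_p^\times$ for every $p\mid m$. As $\gcd(\ell,m)=1$, so is $(1+3m)/4$.
\end{Proof}

\section{Infinite families of curves with everywhere good reduction}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Let $g$ be even and let $(g,1)$ satisfy condition $(*)$. For instance, let $g=g_j$ for any even $j\ge2$. Then there are infinitely many hyperelliptic curves $C$ of genus $g$ over $\Q$, pairwise non-isomorphic over $\Qbar$, such that
\begin{itemize}
\item[i)] $\End(\Jac(C))=\Z$, so that $\Jac(C)$ is absolutely simple;
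\item[ii)] $C$ has everywhere good reduction over a positive proportion of the real quadratic fields and over a positive proportion of the imaginary quadratic fields, ordered by the absolute value of the discriminant.
\end{itemize}
\end{Theorem}
\begin{Proof}
We take $s=m^2$ and $b=m^{g/2}$, and we set $a=z^m$ in (\ref{eq:t}). By Proposition \ref{prop:power}, $a_b$ has an $m$-th root in $\Z_p$ for each $p\mid m$. If $z$ is $p$-adically close to this root, then $\tau$ is close to $b$. By the Chinese Remainder Theorem, there is therefore an arithmetic progression of integers $z$ for which
\begin{equation}\label{eq:prog}
M\mid z,\qquad \nu_p(\tau)=\frac g2\,\nu_p(m)\quad\text{for all }p\mid m.
\end{equation}
We remove from it the set of density zero given by Corollary \ref{cor:Hilbert} with $L=\Q$ and $\eta=1$. For each remaining $z$ we put $V=X-t$, $W=X-t'$ and
\[ H(X)=tV^m(gV+mnW)+2m^nV^nW^n+t'W^m(gW+mnV). \]
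This polynomial is symmetric in $t$ and $t'$, so the curve $C:y^2=H(X)$ is defined over $\Q$. The relation $ett'=m^{2n}$ gives
\[ H(X)=t'\,W^{2n}f_t\Big(\frac V{mW}\Big). \]
Thus over $\Q(t)$, and for either labelling of the two roots, $C$ is the twist of $C_t$ by $gt'$. So $C$ has genus $g$ and satisfies i). Since $t$ determines $z$, Proposition \ref{prop:galois} shows that infinitely many $\Qbar$-isomorphism classes occur.

We claim that for every prime $q$ there is an extension $F_q/\Q_q$ of degree at most $2$ over which $C$ has good reduction.

If $q\nmid mz$, then $F_q=\Q_q(t)$ works, by Theorem \ref{thm:local} a).

If $q\nmid m$ and $q\mid z$, then $t,t'\in\Q_q$ by Theorem \ref{thm:local} b), and for a suitable labelling $C_t$ has good reduction over $\Q_q$. We take $F_q=\Q_q(\sqrt{gt'})$.

If $q\mid m$, then (\ref{eq:prog}) gives $2\nu(\tau)=g\nu(m)<m\nu(m)=\nu(s^n/e)$. So again $t,t'\in\Q_q$, and we may assume that $\nu(t)=\nu(\tau)$. Then $\nu(et^2)=n\nu(m)$. The field $F_q=\Q_q(\sqrt q)$ contains an element $r$ with $\nu(r)=\nu(m)/2$, and this $r$ satisfies the hypothesis of Proposition \ref{prop:wild}. In $F_q$ the element $gt'\in\Q_q$ is a unit times a square. Hence $C$ has good reduction over $F_q$, and the claim is proved.

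It follows that $C$ has everywhere good reduction over each quadratic field $K$ such that $K\otimes\Q_q\cong F_q$ for the finitely many bad primes $q$ of $C$. Write $K=\Q(\sqrt D)$ with $D$ squarefree. These requirements prescribe the class of $D$ in finitely many of the groups $\Q_q^\times/\Q_q^{\times2}$. They hold for a positive proportion of the squarefree integers of either sign, which proves ii).
\end{Proof}

For odd genus, and for fields of higher degree, we use the curve $C_t$ itself.

\begin{Theorem}\label{thm:degree}
Let $g\ge2$ and $d\ge1$, and let $(g,d)$ satisfy condition $(*)$. Then there are infinitely many number fields $K$ of degree $2d$ over which there is a hyperelliptic curve $C$ of genus $g$ with everywhere good reduction and $\End(\Jac(C))=\Z$. If $d=1$ and $g$ is odd, then the fields can be taken to be real.
\end{Theorem}
\begin{Proof}
We take $s=1+(-1)^gw^2$, where $w$ is an integer prime to $m$ such that $s\neq0$ and $\nu_p(s)$ is even for all $p\mid m$. The choice $w=1+m^2$ always works. Then $e=\rho w^2$, where $\rho=(-1)^gm\equiv1\pmod4$. Since $\tau=\tau_0(1-a_0/a)$, we can fix $N\ge2$ such that, at any prime above $m$,
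\begin{equation}\label{eq:small}
a\equiv a_0\pmod{m^N}\quad\Longrightarrow\quad2\nu(\tau)\ge\nu(s^n/e).
\end{equation}

We first construct a field of degree $d$. Choose an integer $A\equiv a_0\pmod{m^N}$. By Proposition \ref{prop:power}, there is an odd integer $B>0$ with $B^m\equiv(-A)^d\pmod{m^{dN}}$. The integers $2$, $m$ and $B$ are pairwise coprime. So there is a monic polynomial $\Phi\in\Z[T]$ of degree $d$, irreducible modulo $2$, with
\[ \Phi(0)=B^m,\qquad \Phi'(0)\equiv1\pmod B,\qquad \Phi\equiv(T-A)^d\pmod{m^{dN}}. \]
Let $\eta$ be a root of $\Phi$ and let $L=\Q(\eta)$. The last congruence gives $\eta\equiv A\pmod{m^N}$. A prime of $L$ that divides $\eta$ also divides $B$, and there the equation $B^m=-\eta(\Phi'(0)+\cdots+\eta^{d-1})$ gives $\nu(\eta)=m\nu(B)$. So $\eta$ generates the $m$-th power of an integral ideal.

Now let $a=\eta z^m$, where $z\equiv1\pmod{m^N}$, $M\mid z$, and $z$ lies outside the exceptional set of Corollary \ref{cor:Hilbert}. Then $K=L(t)$ has degree $2d$ and $\End(\Jac(C_t))=\Z$. Let $F$ be the completion of $K$ at a prime above $q$.

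If $q\mid m$, then (\ref{eq:small}) shows that the roots of (\ref{eq:t}) have equal valuations, so $\nu(et^2)=n\nu(s)$. Proposition \ref{prop:wild} applies with $r=q^{\nu_q(s)/2}$.

If $q\nmid m$, then the hypothesis of Theorem \ref{thm:local} holds. That theorem gives good reduction of $C_t$ directly, unless $\nu(t')<\nu(t)$. In that case $C_t$ is the twist of $C_{t'}$ by $\rho$, according to (\ref{eq:sym}), and part b) of the theorem applies to $t'$.

Thus $C_t$ has everywhere good reduction over $K$. Given finitely many number fields, we apply Corollary \ref{cor:Hilbert} over their compositum with $L$ and obtain a value of $z$ for which $t$ lies in none of them. So infinitely many fields $K$ occur. If $d=1$ and $g$ is odd, then $tt'=s^n/e<0$, and $K$ is real.
\end{Proof}

\begin{Corollary}\label{cor:degree}
Curves $C$ of genus $g$ with everywhere good reduction and $\End(\Jac(C))=\Z$ exist
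\begin{itemize}
\item[a)] over infinitely many real quadratic fields if $g=g_j$ for some $j\ge1$, in particular if $g=3$;
\item[b)] over infinitely many number fields of degree $k$, for every $g\ge2$ and every positive multiple $k$ of $4g+2$.
\end{itemize}
\end{Corollary}
\begin{Proof}
Part a) follows from Proposition \ref{prop:gj} and the two theorems above. For b), condition $(*)$ holds trivially when $m\mid d$.
\end{Proof}

\begin{Example}
Let $g=3$ and $w=2$. Then $s=-3$, $e=-28$ and $S(x)=-21x^2-10x+7$. One finds
\[ \tau_0=-\frac{398}{7^4},\qquad\gamma=-\frac4{21},\qquad c=-\frac{64}{27\cdot7^4}. \]
The inequalities (\ref{eq:ineq}) hold at $2$ and $3$ when $24\mid z$, so we may take $M=24$. Let $z\equiv888\pmod{24\cdot7^3}$. Then $z^7\equiv391\pmod{7^4}$, and $398\cdot27\cdot391+64\equiv0\pmod{7^4}$. Hence
\[ \tau=-\frac1{7^4}\Big(398+\frac{64}{27z^7}\Big) \]
is integral at $7$, and the inequality in (\ref{eq:small}) holds. Let $t$ be a root of $T^2-\tau T-81/28$. By the proof of Theorem \ref{thm:degree}, the genus $3$ curve
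\[ 3y^2=-84t^2x^8-112t^2x^7-56tx^4-12x+3 \]
has everywhere good reduction over the real quadratic field $\Q\big(\sqrt{\tau^2+81/7}\big)$.
\end{Example}

\section{Final remarks and comments}

(i) We do not know whether every genus occurs over some quadratic field. The sequence $g_j$ is very sparse, and we have not determined all $g$ for which $(g,1)$ satisfies condition $(*)$. The condition comes from the family $C_t$ and is not necessary for the existence of curves. Indeed, it fails for $g=2$, because $4$ is not a fifth power modulo $25$, whereas genus $2$ occurs by \cite{DS}.

(ii) For odd $g$ we obtain neither imaginary quadratic fields nor a positive proportion of fields. The proof of Theorem \ref{thm:main} needs $t\in\Q_p$ with $\nu(et^2)=n\nu(m)$. When $n$ is even, no such $t$ exists at a prime that divides $m$ to an odd power.

(iii) Kida \cite{Kida} proved that an elliptic curve over $\Q$ never acquires everywhere good reduction over a quadratic field, and \cite{DS} showed that this fails in genus $2$. By Theorem \ref{thm:main}, it fails in arbitrarily large genus.

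\begin{thebibliography}{99}

\bibitem{Abrashkin} V. A. Abrashkin, {\em Galois moduli of period $p$ group schemes over a ring of Witt vectors}, Math. USSR-Izv. {\bf 31} (1988).

\bibitem{BB} H. Baaziz and J. Boxall, {\em Genus two curves with everywhere twisted good reduction}, Rocky Mountain J. Math. {\bf 43} (2013).

\bibitem{BDPS} T. Berger, L. Demb\'el\'e, A. Pacetti and M. H. \c{S}eng\"un, {\em Theta lifts of Bianchi modular forms and applications to paramodularity}, J. Lond. Math. Soc. {\bf 92} (2015).

\bibitem{BK} A. Brumer and K. Kramer, {\em Fields with no everywhere good abelian varieties}, arXiv:2603.17708.

\bibitem{CT} A. Clemm and S. Trebat-Leder, {\em Elliptic curves with everywhere good reduction}, arXiv:1410.0651.

\bibitem{DS} A. D\k{a}browski and M. Sadek, {\em Genus two curves with everywhere good reduction over quadratic fields}, arXiv:2109.00616.

\bibitem{Dembele} L. Demb\'el\'e, {\em On the existence of abelian surfaces with everywhere good reduction}, Math. Comp. {\bf 91} (2022), 1381--1403.

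\bibitem{DK} L. Demb\'el\'e and A. Kumar, {\em Examples of abelian surfaces with everywhere good reduction}, Math. Ann. {\bf 364} (2016).

\bibitem{Fontaine} J.-M. Fontaine, {\em Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. {\bf 81} (1985), 515--538.

\bibitem{Kida} M. Kida, {\em Potential good reduction of elliptic curves}, J. Symbolic Comput. {\bf 34} (2002).

\bibitem{Liu} Q. Liu, {\em Global Weierstrass equations of hyperelliptic curves}, arXiv:2109.07318.

\bibitem{MB} L. Moret-Bailly, {\em Probl\`emes de Skolem sur les champs alg\'ebriques}, Compositio Math. {\bf 125} (2001).

\bibitem{Rumely} R. Rumely, {\em Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. {\bf 368} (1986).

\bibitem{Serre} J.-P. Serre, {\em Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem{Setzer} B. Setzer, {\em Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant}, Illinois J. Math. {\bf 25} (1981).

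\bibitem{Yamamoto} Y. Yamamoto, {\em On unramified Galois extensions of quadratic number fields}, Osaka J. Math. {\bf 7} (1970).

\bibitem{Zarhin} Yu. G. Zarhin, {\em Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. {\bf 7} (2000), 123--132.

\end{thebibliography}

\end{document}
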